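\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Five Prescribed Vertices in the Square of a 2-Block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x_1,\dots,x_5$ be distinct vertices of a 2-block $G$. We prove that $G^2$ has a hamiltonian cycle through five distinct edges $x_iy_i$ of $G$ if and only if there are no vertices $p,q$ such that every $x_i\notin\{p,q\}$ has neighbourhood $\{p,q\}$. We also prove the corresponding characterization for hamiltonian paths. Thus a 2-block has the $\mathcal H_5$ property, or equivalently the $\mathcal F_5$ property, precisely when no three of its 2-valent vertices have the same neighbours. For six vertices there are counterexamples of arbitrarily large girth.

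{\bfseries Keywords}: square of a graph, hamiltonian cycle, hamiltonian path

{\bfseries 2020 Mathematics Subject Classification:} 05C38, 05C45
\end{abstract}

\section{Introduction}
Undefined terms are as in \cite{Bon}. Graphs are finite and simple, and a \emph{2-block} is a 2-connected graph. Two vertices are adjacent in the \emph{square} $G^2$ if their distance in $G$ is 1 or 2.

Fleischner \cite{Fle1} proved that the square of a 2-block is hamiltonian. To apply this to graphs with cutvertices, one needs cycles and paths which use edges of $G$ at prescribed vertices.

\begin{definition}
A graph $G$ has the \emph{$\mathcal H_k$ property} if, whenever $x_1,\dots,x_k$ are distinct vertices, some hamiltonian cycle of $G^2$ contains distinct edges $x_iy_i\in E(G)$, $1\le i\le k$. It has the \emph{$\mathcal F_k$ property} if there is always a hamiltonian $x_1x_2$-path of $G^2$ containing distinct edges $x_iy_i\in E(G)$, $3\le i\le k$.
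\end{definition}

Every 2-block has the $\mathcal F_4$ property, by work of Chia, Ekstein and Fleischner \cite{CEF,FleChia}. From this Ekstein and Fleischner \cite{EF} derived the $\mathcal H_4$ property, and in \cite{EF2} they applied both results to graphs with cutvertices. The counterexamples to $\mathcal F_5$ in \cite{FleChia} and to $\mathcal H_5$ in \cite{EF} contain three 2-valent vertices with the same neighbours; in \cite{FleChia} this is called the $\overline{\mathcal F}$ property. We show that there is no other obstruction, and we determine exactly which choices of five vertices fail.

A set $X$ of five vertices is \emph{exceptional} if there are two vertices $p,q$, its \emph{poles}, such that $N(x)=\{p,q\}$ for every $x\in X-\{p,q\}$. The three or more vertices of $X-\{p,q\}$ are its \emph{twins}. Our main result is the following.

\begin{theorem}\label{main}
Let $X=\{x_1,\dots,x_5\}$ be a set of five vertices of a 2-block $G$. Then $G^2$ has a hamiltonian cycle containing five distinct edges $x_iy_i\in E(G)$ if and only if $X$ is not exceptional.
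\end{theorem}

It is proved together with the next theorem. Fleischner and Chia \cite{FleChia} showed that its conclusion can fail when $N(v)=\{w_1,w_2\}$. They proved it when every edge has a 2-valent end and all neighbours of $v$ and $w_1$ are 2-valent, for order at least four.

\begin{theorem}\label{vww}
Let $v,w_1,w_2$ be distinct vertices of a 2-block $G$. If $N(v)\ne\{w_1,w_2\}$, or if $G-v$ has a cutvertex, then $G^2$ has a hamiltonian cycle containing four distinct edges $vv',vv'',w_1w_1',w_2w_2'$ of $G$.
\end{theorem}

The same method settles the problem for paths.

\begin{theorem}\label{path}
Let $a,b,x_1,x_2,x_3$ be distinct vertices of a 2-block $G$. Then $G^2$ has a hamiltonian $ab$-path containing three distinct edges $x_iy_i\in E(G)$ if and only if $N(x_i)\neq\{a,b\}$ for some $i$.
\end{theorem}

\begin{corollary}
For a 2-block of order at least five, the $\mathcal H_5$ property, the $\mathcal F_5$ property and the absence of three 2-valent vertices with the same neighbours are equivalent. In particular, both properties hold in every 2-block of minimum degree at least 3 and in every 2-block without a 4-cycle.
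\end{corollary}

\section{Preliminaries}
A path or cycle in $G^2$ \emph{serves} a list $u_1,\dots,u_k$ if it contains distinct edges $u_1u_1',\dots,u_ku_k'$ of $G$. A vertex may be listed twice. We always fix such edges and regard $u_iu_i'$ as \emph{assigned} to $u_i$. We use three known results; the second combines the $\mathcal F_4$ property and the strong $\mathcal F_3$ property.

\begin{theorem}[\cite{Fle2}]\label{vw}
For distinct vertices $v,w$ of a 2-block $B$, some hamiltonian cycle of $B^2$ serves $v$ twice and $w$ once.
\end{theorem}

\begin{theorem}[\cite{FleChia}]\label{F4}
Let $p,q$ be distinct vertices of a 2-block $B$, and let $X\ne\{p,q\}$ be a set of at most two vertices of $B$. Then some hamiltonian $pq$-path of $B^2$ serves $X$.
\end{theorem}

\begin{theorem}[\cite{EF}]\label{H4}
Every set of at most four vertices of a 2-block $B$ is served by a hamiltonian cycle of $B^2$.
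\end{theorem}

A \emph{tour} is a cycle in $G^2$. We admit two degenerate tours: an edge taken twice, counted as two distinct edges, and a single vertex, counted as served twice.

Suppose that two tours have only $u$ in common and serve it $i\ge1$ and $j\ge1$ times. We \emph{glue} them by replacing two edges $uu',uu''$ assigned to $u$, one from each tour, with $u'u''$. (Gluing a single vertex changes nothing.) The new tour serves $u$ $i+j-2$ times and serves the other vertices as before. A tour is glued to a path in the same way. Also, a vertex which is served twice can be \emph{skipped} by joining its two neighbours on the tour.

A \emph{$pq$-chain} is a connected graph $L$ with blocks $B_1,\dots,B_\ell$ and distinct \emph{joints} $p=c_0,c_1,\dots,c_\ell=q$, where $c_{i-1},c_i\in V(B_i)$ and $c_1,\dots,c_{\ell-1}$ are the cutvertices. Equivalently, adding a new vertex adjacent to $p$ and $q$ gives a 2-block. We put $L^\circ=V(L)-\{p,q\}$. A \emph{run} of $L$ is a hamiltonian $pq$-path of $L^2$. Given a set $X$, a block is \emph{full} if it contains at least two vertices of $X$ which are not joints. Versions of the next lemma appear in \cite{Ekst,EF,FleChia}.

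\begin{lemma}\label{chain}
Let $L$ be a $pq$-chain and $X\subseteq V(L)$.
\begin{itemize}
\item[(a)] There is a tour on $V(L)$ serving $p$ and $q$, and a tour on $V(L)-q$ serving $p$.
\item[(b)] Suppose that no block contains three non-joints from $X$, and that the joints in $X$ can be matched with distinct non-full blocks containing them. Then some run serves $X$.
\item[(c)] If $|X|\le2$, then some run serves $X$, unless $\ell=1$ and $X=\{p,q\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For one block, (a) is trivial or follows from Theorem \ref{vw} by skipping $q$. In general, glue tours of the blocks. For (b), concatenate runs of the blocks given by Theorem \ref{F4}; a bridge is its own run. Part (c) is a special case of (b).
\end{proof}

\begin{lemma}\label{chord}
In a 2-block, let $N(s')=\{p,q\}$ and let $s$ be adjacent to $p$, $q$ and a third vertex $u$. Then $sp$ or $sq$ is a chord of a cycle, and so its deletion leaves a 2-block.
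\end{lemma}

\begin{proof}
Take a shortest path from $u$ to $\{p,q\}$ avoiding $s$, ending at $p$, say. It avoids $q$ and $s'$, so $sp$ is a chord of $su\dots ps'qs$.
\end{proof}

The following notion plays the role of the replacement of endblocks by paths in \cite{Fle1,EF}. A \emph{link} of a 2-block $G$ is a $pq$-chain $L\subseteq G$ which has a bridge and contains every edge of $G$ incident with $L^\circ$. Thus a link is a single edge or has at least two blocks. Deleting $E(L)$ and $L^\circ$ leaves a $pq$-chain, denoted $G-L$.

A \emph{decomposition} is a partition of $E(G)$ into links. We view it as a multigraph $H$ whose edges are the links and whose vertices, called \emph{nodes}, are their ends. It has no bridge and no cutvertex. If $H-L$ has at least two edges and no cutvertex, then $G-L$ is a 2-block, and conversely. If $H-L$ has a cutvertex, then it has two endblocks, and the union of $L$ with the links of either endblock is again a link. These two links are the \emph{extensions} of $L$. Each of them gives a decomposition with fewer links.

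For distinct vertices $a,b$, let $G^+$ be $G$ with a new vertex $t$ and edges $at,tb$.

\begin{lemma}\label{dec}
Among the decompositions of a 2-block $G$ in which $a,b$ are nodes, let $H$ have fewest links, and let $L$ be one of them. Then $G^+-L$ is a 2-block. If $H-L$ has bridges, then they join its 2-edge-connected components $K_1,\dots,K_m$ in a path, with $a\in K_1$ and $b\in K_m$, and $L$ joins $K_1$ to $K_m$.
\end{lemma}

\begin{proof}
Adding the link $atb$ gives a decomposition $H^+$ of $G^+$. If $H^+-L$ had a cutvertex, we could extend $L$ by an endblock not containing $atb$, keeping $a,b$ as nodes. Hence $G^+-L$ is a 2-block. The rest follows because $H^+-L$ and $H$ are bridgeless.
\end{proof}

Suppose that each vertex $u$ is to be served $r(u)\le2$ times. A \emph{cover} of a link $L$ serves the vertices of $L^\circ$ as required and is of one of three types:
\begin{itemize}
\item[(1)] a run of $L$;
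\item[(2)] one tour or two disjoint tours within $V(L)$, together containing $L^\circ$, each containing exactly one end of $L$ and serving it;
\item[(3)] a tour on $V(L)$ serving both ends; this is allowed only if $r=0$ on $L^\circ$.
\end{itemize}
A run \emph{loads} the ends which it does not serve. A cover of type (2) or (3) \emph{loads} the ends which it contains.

\begin{lemma}\label{assemble}
Let $H$ be a decomposition of $G$ in which no link is a single edge. Give every link a cover, so that each node $z$ is loaded at most $2-r(z)$ times. If two runs load the same node, concatenate them there, regard the result as one run, and call that node \emph{spent}. Suppose that the runs, viewed as edges, have even degree at every node, and that together with the covers of type (3) they form a connected multigraph containing every unspent node. Then $G^2$ has a hamiltonian cycle serving every vertex $u$ at least $r(u)$ times.
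\end{lemma}

\begin{proof}
Consider the components of the multigraph of runs, including isolated unspent nodes. By Lemma \ref{chain}(a), a superfluous cover of type (3) can be replaced by one of type (2). So we may assume that those of type (3) join the components in a tree.

In each component follow a closed eulerian trail, listing the vertices of the runs other than their ends. When the trail passes a node $z$ between two runs serving $z$, the two consecutive vertices are neighbours of $z$ and hence adjacent in $G^2$. Insert each unspent node $z$ at one such passage, or, if a run loads $z$, at the passage next to that run. We obtain disjoint tours which serve $z$ twice in the first case and once in the second. No edge assigned to an internal vertex of a run is lost.

Now glue in the tours of types (2) and (3), one common vertex at a time. This is possible because of the tree structure, and each load at $z$ costs one service at $z$.
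\end{proof}

To choose the covers we use a variant of the EPS- and JEPS-graphs of \cite{Fle,FleHob}. Let $H$ be a multigraph, let $f:V(H)\to\{0,1,2\}$, and let $T\subseteq V(H)$ have even size. For a subgraph $K$, write $f(K)$ for the sum of $f$ over $V(K)$.

\begin{definition}
A \emph{$T$-frame} consists of a set $E\subseteq E(H)$ whose set of odd vertices is $T$, and of a \emph{charging} of every other edge to one or both of its ends, such that
\begin{itemize}
\item each vertex $u$ has at most $2-f(u)$ charges, and
\item $E$ and the doubly charged edges form a connected spanning subgraph.
\end{itemize}
\end{definition}

For $T=\emptyset$, part (b) below is essentially contained in the theorems of Fleischner and Hobbs \cite{FleHob}. The proof by contraction follows the idea of Catlin's reduction method \cite{Cat}.

\begin{lemma}\label{frame}
Let $H$ be connected and bridgeless, possibly a single vertex, and let $f(H)\le5$.
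\begin{itemize}
\item[(a)] If $f(H)\le3$, then there is a $T$-frame.
\item[(b)] Let $f>0$ on $T$. If $f\le1$ everywhere, or if $f(H)\le4$ and only one vertex has $f=2$, then there is a $T$-frame.
\item[(c)] Let $f>0$ on $T$. If $p\ne q$, $f(p)=2$, $f(q)\ge1$ and $f\le1$ elsewhere, then there is a $T$-frame or a $(T\sd\{p,q\})$-frame.
\item[(d)] If $e=pq$ is an edge and $f(p)=f(q)=2$, then $H-e$ has an $\emptyset$-frame or a $\{p,q\}$-frame.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be a cycle, possibly of length 2, with $f(C)\le3$. Contract $C$ to a vertex $z$ and delete loops. Put $z$ in $T$ if $|T\cap V(C)|$ is odd, and set
$$f(z)=\max\{f(C)-1,\ \max_{u\in V(C)}f(u)\}.$$
We show that a frame of the contracted multigraph lifts to $H$. Put the chords of $C$ into $E$. For $u\in V(C)$, let $f'(u)$ be $f(u)$ plus the number of charges which $u$ inherits from $z$. Then $f'(u)\le2$ and $f'(C)\le3$. Two complementary subsets of $E(C)$ complete $E$ to a set with the correct parities. For each choice, charge the remaining edges of $C$ doubly. A vertex $u$ receives $k$ new charges in one choice and $2-k$ in the other, so its two excesses over the permitted number sum to at most $f'(u)$. Hence one choice has total excess at most 1, and we remove this excess by withdrawing one charge. Only one edge of $C$ is affected, so $V(C)$ remains connected.

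Contraction does not increase $f(H)$ and preserves the hypotheses of (a), (b) and (d); in (d) it never identifies $p$ and $q$. The hypothesis of (c) is preserved until $p$ and $q$ are identified, and then that of (b) holds. So we may assume that $H$ has more than one vertex and that $f(C)\ge4$ for every cycle $C$. This proves (a). Any two cycles now share at least two vertices, so $H$ has no cutvertex.

If two vertices $P,Q$ have $f=2$, then every cycle contains both. Each component of $H-\{P,Q\}$ is then a tree with at most one edge to each of $P,Q$. So $H$ consists of at least two internally disjoint $PQ$-paths. Taking $E=E(H-e)$ proves (d).

Otherwise $H$ is a cycle or contains a union $\Theta$ of three internally disjoint $PQ$-paths, with $f(P)\ge f(Q)$, say. Let $s_1\ge s_2\ge s_3$ be the sums of $f$ over their interiors. Since $f(P)+f(Q)+s_2+s_3\ge4$, we have $s_1\le1$, and $(f(P),f(Q);s_1,s_2,s_3)$ is one of
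$$(1,1;1,1,1),\qquad(2,1;1,1,0),\qquad(2,0;1,1,1).$$
In each case $f$ vanishes outside $\Theta$, and any two vertices of $\Theta$ are joined in $\Theta$ by a path of sum at most 3. An ear of $\Theta$ would thus create a cycle of sum at most 3. Hence $H=\Theta$.

\step{Case 1.} $H$ is a cycle with at most one vertex of value 2.

If $T=\emptyset$, take $E=E(H)$. Otherwise repeat the count of excesses above. A vertex of $T$ of value 1 has no excess in either choice. So a $T$-frame exists if $T$ has at least $f(H)-3$ such vertices. This holds in (b). In (c), either one of $T$ and $T\sd\{p,q\}$ is empty, or the one containing $q$ has two such vertices.

\step{Case 2.} $H$ is one of the unions of $PQ$-paths found above.

Each path has at most one internal vertex with $f>0$, and its value is 1. Call the path \emph{marked} if this vertex exists and lies in $T$. Put the unmarked paths into $E$. A marked path is divided into two segments by its internal vertex in $T$. Put one segment into $E$, and charge the edges of the other doubly, omitting the charge at $P$ or $Q$. Exchanging the segments changes the parities at $P$ and $Q$.

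This gives a $T$-frame if paths of both kinds occur. If all paths are marked, then there are three and $f(Q)\le1$. On the first path we leave the segment at $Q$ outside $E$ and restore the charge at $Q$, which connects $P$ to $Q$. We correct the parities on the second path.

Finally suppose that no path is marked and the parities at $P,Q$ are wrong. In the case $(1,1;1,1,1)$, remove one path from $E$ and charge its edges doubly, omitting one charge at its internal vertex of value 1. In the case $(2,1;1,1,0)$, do this with the third path, omitting the charge at $P$. The remaining cases occur only in (c). Passing to $T\sd\{p,q\}$ then marks a path in the case $(2,0;1,1,1)$, and corrects the parities if $f(P)=f(Q)=2$.
\end{proof}

The first application is a counterpart in the square of \cite[Theorem 1]{CEF}, which concerns EPS- and JEPS-graphs.

\begin{lemma}\label{dich}
Let $a,b$ be distinct vertices of a 2-block $G$. Then $G^2$ has a hamiltonian $ab$-path serving $a$ and $b$, or a hamiltonian cycle serving both of them twice.
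\end{lemma}

\begin{proof}
Delete edges as long as $G$ remains an $ab$-chain. By Lemma \ref{chain}(c) we may assume that it is still a 2-block. In the decomposition of Lemma \ref{dec} no link is then a single edge, so each link has a run serving both ends. Apply Lemma \ref{frame}(c) with $T=\emptyset$, $f(a)=f(b)=2$ and $f=0$ elsewhere. Cover the links in $E$ by these runs, and the others by tours from Lemma \ref{chain}(a) loading the charged ends. For an $\emptyset$-frame apply Lemma \ref{assemble} to $G$. For an $\{a,b\}$-frame apply it to $G^+$, with the additional run $atb$ serving $t$ twice, and delete $t$.
\end{proof}

Now fix a set $X$ of vertices to be served once. The \emph{weight} of a chain $L$ is $w(L)=|X\cap L^\circ|$. Call $L$ \emph{open} if some run serves $X\cap L^\circ$ and both ends, and \emph{closed} otherwise. From now on, runs and covers are understood to serve $X\cap L^\circ$.

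\begin{lemma}\label{small}
Let $L$ be a $pq$-chain with $\ell\ge2$ blocks and $w(L)\le2$.
\begin{itemize}
\item[(a)] If $w(L)=0$, then $L$ is open. If $B_1$ is not full, then some run serves $p$. In particular, some run loads at most one end.
\item[(b)] Let $L$ be closed and $w(L)=1$. Then $\ell=2$ and $c_1\in X$, and each block is a bridge or has a spanning tour serving both its joints twice. Some run loads only $p$. Some tour on $V(L)-q$ serves $c_1$ and $p$, and it serves $p$ twice if $B_1$ is not a bridge. The same holds with the ends interchanged.
\item[(c)] If $w(L)=1$, or if $L$ is closed and $w(L)=2$, then $L$ has a cover of type (2).
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{chain}. Note also that $L$ is open if no block is full and some cutvertex $c_j$ is not in $X$: match every other joint with the adjacent block in the direction of $c_j$.

In (b) this gives $\ell=2$ and $c_1\in X$. Neither block has a run serving both its joints, for otherwise $L$ would be open. So Lemma \ref{dich} gives the stated tours of the blocks. Skipping $q$, or taking a single vertex, we get a tour on $V(B_2)-q$ serving $c_1$ twice. Glue it to a tour of $B_1$ serving $c_1$ and serving $p$ as stated. The run is given by (a).

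For (c), first let $X\cap L^\circ=\{x\}$. By symmetry $x\in V(B_i)-c_{i-1}$ with $i<\ell$. Lemma \ref{chain}(a) gives a tour on $B_1\cup\dots\cup B_i$ serving $p,x$, and a tour on the remaining vertices serving $q$.

Now let $L$ be closed of weight 2. A full block must be an endblock, by Lemma \ref{chain}(b). So, up to symmetry, either $X\cap L^\circ\subseteq V(B_1)$, or $\ell=3$ and $X\cap L^\circ=\{c_1,c_2\}$. In the first case use Theorem \ref{H4} on $B_1$ and Lemma \ref{chain}(a) on the remaining vertices. In the second, $B_1\cup B_2$ is closed. By (b), a tour on $V(B_1\cup B_2)-c_2$ serves $p,c_1$, and we add a tour on $B_3$ serving $c_2,q$.
\end{proof}

We shall pass from frames to covers as follows. In a decomposition, an open link of weight $j$ is subdivided by $j$ new vertices, which have $f=1$ and are not in $T$. In any frame, the resulting path lies entirely inside or entirely outside $E$. If it is inside, we cover the link by a run serving both ends. Suppose it is outside.
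\begin{itemize}
\item If $j=0$, we use a tour from Lemma \ref{chain}(a) loading the charged ends.
\item If $j=1$, one edge of the path is doubly charged and the other is charged only to its node. So both ends are charged and the path does not connect them. We use a cover of type (2).
\item The case $j\ge2$ does not occur. The edge between two consecutive new vertices takes the only charge of one of them. To connect that vertex it must be doubly charged, and then the two vertices are cut off.
\end{itemize}
These are the \emph{standard covers}. They load only charged ends, and they connect the nodes just as the frame does.

\section{Proof of Theorems \ref{main} and \ref{vww}}

\begin{proof}
If $X$ is exceptional, then every edge of $G$ meeting $X$ meets a pole. A cycle has at most four such edges, so it cannot serve $X$.

For the converse, take a counterexample $G$ to either theorem with fewest edges. It is of \emph{type I} if it contradicts Theorem \ref{main}, and of \emph{type II} if it contradicts Theorem \ref{vww}. In type II put $X=\{w_1,w_2\}$. In type I all references to $v$ are to be ignored.

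\step{Claim 1. In type II, $d_G(v)\ge3$.}

Otherwise $G-v$ is a chain between the two neighbours of $v$. Lemma \ref{chain}(c) gives a run serving $X$, which we close through $v$.

\step{Claim 2. No $G-e$ is a 2-block; thus no cycle has a chord.}

Suppose that $G-e$ is a 2-block. In type I, minimality shows that $X$ is exceptional in $G-e$. Then $e$ meets a twin $s$ and misses a twin $s'$. By Lemma \ref{chord} we may instead delete an edge from $s$ to a pole. Now $s,s'$ are 2-valent with different neighbourhoods, so $X$ is not exceptional, contrary to minimality. In type II, $e=vu$, $N(v)=\{w_1,w_2,u\}$, and $G-v$ is a 2-block. Then $G-vw_1$ contradicts minimality.

\medskip
Claim 2 and Lemma \ref{chord} have the following consequence.
\begin{itemize}
\item[$(*)$] If $L$ is a link and three 2-valent vertices of $G-L$ have the same neighbours there, then none of them is an end of $L$.
\end{itemize}

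\step{Claim 3. Let $L$ be any closed link of weight 1 such that $v\notin L^\circ$ and $G-L$ is a 2-block. Then both ends of $L$ lie in $X\cup\{v\}$.}

Let $X\cap L^\circ=\{x\}$, suppose that an end $p$ is not in $X\cup\{v\}$, and put $X'=X-x+p$. A cycle for $X'$ in $(G-L)^2$ could be glued at $p$ to the tour of Lemma \ref{small}(b). So $G-L$ and $X'$ violate the hypothesis of the theorem in question.

In type II this means $N_{G-L}(v)=X'=\{p,w\}$. By Claim 1, $v$ is the other end of $L$. A $pw$-path in $(G-L)-v$, the edge $wv$ and a $vp$-path in $L$ form a cycle with chord $vp$, a contradiction.

In type I, $X'$ is exceptional in $G-L$. By $(*)$, $p$ is a pole and the twins are 2-valent in $G$. For a twin $s$, the graph $G-s$ is a 2-block. The set $X-s+p$ is not exceptional in it: otherwise the poles would be the same, $x$ would be a twin, and $X$ would be exceptional in $G$. By minimality a hamiltonian cycle of $(G-s)^2$ serves $X-s+p$. Gluing it to the tour on $\{p,s\}$ gives a contradiction.

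\step{Claim 4. In type I, let $L$ be a link such that $L$ and $G-L$ have at least three blocks in total. Then one of these blocks contains four vertices of $X$, or three which are not joints.}

Suppose not. The blocks are arranged cyclically. If the joints in $X$ can be matched with distinct non-full blocks containing them, then runs of the blocks form the required cycle. If no block is full, match every joint with the next block. If exactly one block is full, it has a joint outside $X$, and the same rule works in one of the two directions. If two blocks $B,B'$ are full, a matching exists unless the fifth vertex $p$ of $X$ is their common joint.

In that case let $c,c'$ be their other joints and let $X\cap V(B)=\{p,u_1,u_2\}$. If $N_B(p)=\{u_1,u_2\}$ and $B-p$ has no cutvertex, then $B-p$ has a $u_1c$-path through $u_2$. This path extends through the other blocks to a cycle with chord $pu_2$, which is impossible. So, by minimality, Theorem \ref{vww} gives a tour on $B$ serving $p$ twice and $u_1,u_2$ once. Theorem \ref{H4} gives a tour on $B'$ serving $c'$ and $X\cap V(B')$. The remaining blocks form a $c'c$-chain, which has a tour omitting only $c$ and serving $c'$. Gluing the three tours gives a contradiction.

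\medskip
Call a link $L$ \emph{admissible} if $w(L)\le2$, $v\notin L^\circ$, and no full block of $L$ contains $v$. Single edges are admissible. Let $H$ be a decomposition into as few admissible links as possible.

\step{Claim 5. If $L$ is a closed link of $H$, then $G-L$ is a 2-block.}

Otherwise $H-L$ is a single link, or $L$ has two extensions $K,K'$, both inadmissible.

In type I, a block of an admissible link contains at most three vertices of $X$, at most two of them non-joints. If $K,K'$ exist, both have weight at least 3. Every block of $G-L$ then lies in $G-K$ or in $G-K'$, and so contains at most two vertices of $X$. Either way Claim 4 is contradicted.

In type II, suppose first that $K,K'$ exist. As $K^\circ\cap K'^\circ=L^\circ$, we may assume $v\notin K^\circ$. Then $v$ lies in a full block of $K$ which is not a block of $L$. Hence $v$ is the cutvertex of $H-L$ at which $K$ ends, and $X\subseteq K^\circ-L^\circ$. But then $K'$ is admissible.

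So $H$ consists of two links between $v$ and a node $q$. Each has a run serving $v$. These runs can be chosen to form the required cycle unless $q\in X$ and both links are closed. In that case one link is an edge and the other is as in Lemma \ref{small}(b), with cutvertex $x\in X$. By Claim 1, its block at $v$ is not a bridge, so this block has a spanning tour serving $v$ and $x$ twice. Glue it to a tour of the other block serving $x$ and $q$. This is a contradiction.

\step{Claim 6. Every closed link $L$ of $H$ is a path $pxq$ with $x\in X$ and $p,q\in X\cup\{v\}$.}

Let $p,q$ be its ends. By Claims 2 and 5, $L$ is not a single edge, so $w(L)\ge1$. Suppose $w(L)=2$. If $v$ is an end, combine runs of $L$ and $G-L$ which both serve $v$. Otherwise $p,q\notin X\cup\{v\}$, where in type I we use Claim 4. Put $X'=(X-L^\circ)\cup\{p,q\}$. In type II the hypothesis of Theorem \ref{vww} holds for $G-L$ and $X'$, by Claim 1. In type I, $X'$ is not exceptional in $G-L$: by $(*)$ its poles would be $p,q$, and for a twin $s$ the link $psq$ would contradict Claim 3. So minimality gives a cycle for $X'$, to which we glue the tours of Lemma \ref{small}(c). This is a contradiction.

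Hence $w(L)=1$, and $p,q\in X\cup\{v\}$ by Claim 3. If the block of $L$ at $p$, say, is not a bridge, take the tour of Lemma \ref{small}(b) serving $p$ twice. Glue it to a cycle for $X-L^\circ$ in $(G-L)^2$, given by Theorem \ref{H4} or \ref{vw}. This is again a contradiction, and the claim follows.

\medskip
Subdivide the open links as described in Section 2. Put $f=1$ on the nodes in $X$, $f(v)=2$, and $f=0$ on the other nodes. In each case below, the open links get their standard covers, and Lemma \ref{assemble} gives the final contradiction.

\step{Case 1.} No link is closed. Use the $\emptyset$-frame from Lemma \ref{frame}(b).

\step{Case 2.} Exactly one link $L=pxq$ is closed. We may assume $p\in X$. Raise $f(p)$ to 2, which reserves a load at $p$, and apply Lemma \ref{frame}(c) to $H-L$ with $T=\emptyset$. For an $\emptyset$-frame, cover $L$ by the tour on $\{p,x\}$. For a $\{p,q\}$-frame, cover it by the run loading only $p$.

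\step{Case 3.} At least two links are closed. By Claim 6 we are in type I. Three closed links would have the same two ends and make $X$ exceptional. So there are exactly two. Their ends lie among three vertices, so we can write $L=pxq$ and $L'=qx'q'$, possibly with $q'=p$. Raise $f(p)$ and $f(q)$ to 2, keep $L'$ as an unsubdivided edge, and treat $L$ as in Case 2. The edge $L'$ is not doubly charged, since $f(q)=2$. Cover it by the run loading only $q$ if it lies in $E$, and by the tour on $\{q,x'\}$ otherwise.
\end{proof}

\section{Proof of Theorem \ref{path}}

\begin{proof}
Put $A=\{a,b\}$ and $X=\{x_1,x_2,x_3\}$. Necessity holds because an $ab$-path has only two edges meeting $A$. We prove sufficiency for all $ab$-chains. Let $G$ be a counterexample with fewest edges.

No $G^+-e$ is a 2-block. Otherwise all vertices of $X$ would have neighbourhood $A$ in $G-e$. By Lemma \ref{chord} we could instead delete an edge between $X$ and $A$, contrary to minimality. Thus $(*)$ holds for $G^+$. We also have the analogue of Claim 3.
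\begin{itemize}
\item[$(**)$] If $L\subseteq G$ is a closed link of $G^+$ of weight 1 and $G^+-L$ is a 2-block, then both ends of $L$ lie in $X\cup A$.
\end{itemize}
Indeed, let an end $p$ lie outside $X\cup A$. By $(*)$ and minimality, $G-L$ has a run serving $(X-L^\circ)+p$, and we glue it to the tour of Lemma \ref{small}(b).

By $(**)$, the vertices of $X$ are not three 2-valent vertices with the same neighbours. So, by minimality, a block of a nontrivial chain $G$, or of a link, which contains all of $X$ as non-joints has a run serving $X$. For these chains the first hypothesis of Lemma \ref{chain}(b) can therefore be dropped.

It follows that $G$ is a 2-block. Otherwise at most one of its blocks is full, and we match each joint in $X$ with the adjacent block on the side away from it, or on the side of $b$ if no block is full.

Take $H$ as in Lemma \ref{dec}. No link is a single edge. We shall apply Lemma \ref{assemble} to $G^+$, covering $atb$ by the run which serves $t$ twice and loads $a,b$; deleting $t$ then gives a contradiction. Put $f=1$ on the nodes in $X\cup A$ and $f=0$ on the other nodes. Open links are subdivided and get their standard covers.

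A closed link $L$ is \emph{tame} if $w(L)\ge2$ and some run of it loads only one end $p$, where $p\notin X\cup A$. There is at most one tame link. We set $f(p)=1$, subdivide $L$ only $w(L)-1$ times, and treat it like an open link, using this run or the cover from Lemma \ref{small}(c). The other closed links are \emph{wild}. By Lemma \ref{small} and $(**)$, a wild link of weight at most 2 has a run loading only one end, and that end lies in $X\cup A$. For weight 1 we may choose either end.

\step{Case 1.} No link is wild. Use the $A$-frame from Lemma \ref{frame}(b).

\step{Case 2.} A wild link $L$ has weight 3.

Suppose that no run of $L$ serves an end. By Lemma \ref{chain}(b), $L$ has a full block and all its cutvertices lie in $X$. So $L$ consists of a bridge and a block $B$ containing $X$ and an end $p$. Glue a tour on $B$ serving $X+p$ (Theorem \ref{H4}) to a run of the $ab$-chain $G-L$ serving $p$. This is a contradiction.

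So we may assume that $L$ joins $a$ to a node $q$ and has a run loading only $a$. Use this run and raise $f(a)$ to 2. Then $a$ is spent, $f(H-L)=3$, and we need a $(\{b\}\sd\{q\})$-frame of $H-L$. If $H-L$ is bridgeless, use Lemma \ref{frame}(a). Otherwise $b,q\in K_m$. Charge the bridges doubly, add these charges to $f$, and apply Lemma \ref{frame}(a) to each $K_i$. This works unless the first bridge meets $a$. In that case $K_1=\{a\}$, since $H$ has no cutvertex, and we omit the charge at $a$; a spent node need not be reached.

\step{Case 3.} Exactly one link $L$ is wild, and $w(L)\le2$.

Let its ends be $p,q$, where some run loads only $p\in X\cup A$. Raise $f(p)$ to 2. If $w(L)=2$, also raise $f(q)$ by 1. Then $f(H-L)=5$, and we have reserved the loads for either this run or a cover of type (2). If $H-L$ is bridgeless, Lemma \ref{frame}(c) gives an $A$-frame or an $(A\sd\{p,q\})$-frame. We use the cover of type (2) or the run, respectively.

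Otherwise we can arrange that $f(K_i)\le3$ for all $i$. For weight 2 this holds because $f(K_1),f(K_m)\ge2$. For weight 1, choose $p$ in whichever of $K_1,K_m$ had the smaller sum before the raise. Put the bridges into $E$ and apply Lemma \ref{frame}(a) to each $K_i$. This gives an $A$-frame.

\step{Case 4.} At least two links are wild. Then none is tame.

\step{Subcase 4.1.} No wild link of weight 1 joins $a$ and $b$.

By $(**)$ there are exactly two wild links $L,L'$. Both have weight 1 and join the remaining vertex $q$ of $X$ to $A$. Raise $f(q)$ to 2 and keep $L'$ as an unsubdivided edge, which cannot be doubly charged. It is covered by a run or a tour loading only $q$, according as it lies in $E$ or not. Treat $L$ as in Case 3, with $p$ its end in $A$. If $H-L$ has bridges, the sums on $K_1$ and $K_m$ are 2 and 3 in some order, as required.

\step{Subcase 4.2.} There are exactly two wild links $L_1,L_2$, where $L_1$ has weight 1 and joins $a$ and $b$.

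At most one node lies in $X$, and none does if $w(L_2)=2$. So we may assume that some run of $L_2$ loads only $a$. Let $q$ be its other end. Set $f(a)=f(b)=2$, and set $f(q)=1$ if $w(L_2)=2$ and $q\ne b$.

If $H-L_2$ is bridgeless, Lemma \ref{frame}(d) gives an $\emptyset$-frame or an $A$-frame of $H-L_1-L_2$. If $q=b$, cover $L_2$ by its run. Otherwise use a cover of type (2), loading only $a$ when $w(L_2)=1$. Cover $L_1$ by a run or a tour loading only $b$, whichever makes all degrees even.

If $H-L_2$ has a bridge, then this bridge is $L_1$, and $K_1=\{a\}$. As $f(H-a)\le3$, there is a $(\{b\}\sd\{q\})$-frame of $H-a$. Cover $L_2$ by its run, so that $a$ is spent, and $L_1$ by a tour loading only $b$.

\step{Subcase 4.3.} There are three wild links $L_1,L_2,L_3$.

All have weight 1 and join $a$ and $b$. By hypothesis they are not all paths of length 2, so we may assume that the block of $L_3$ at $a$ is not a bridge. The tours of $L_2$ and $L_3$ at $a$ from Lemma \ref{small}(b) then glue to a single tour which still serves $a$. If $H$ has no further link, glue this tour to a run of $L_1$ serving $a$.

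Otherwise $H-L_2-L_3$ is bridgeless, because every further link lies on a cycle with $L_1$. Apply Lemma \ref{frame}(d) to it with $f(a)=f(b)=2$ and $e=L_1$. The single tour covers $L_2$ and $L_3$ and loads $a$ only once. Cover $L_1$ by a run or a tour loading only $b$, whichever makes all degrees even.
\end{proof}

We finish by showing that the theorems do not extend to one more vertex, even if the girth is large and the prescribed vertices are far apart. Let $G$ consist of three long internally disjoint $pq$-paths, and let $C$ be a hamiltonian cycle of $G^2$. Replacing each edge of $C$ by the shortest path between its ends gives a closed spanning walk of $G$. The multiplicities of the edges have constant parity along each of the three paths, and they are even on at least one path $Z$. At most one edge of $Z$ is unused, since the walk is connected.

Let $yz$ be an edge of $C\cap Z$ far from $p$ and $q$. It is used at least twice, so, up to symmetry, $C$ also joins $z$ to the other neighbour of $y$. The next edge $zz'$ of $Z$ can then be used only by $yz'$, and so by parity it is unused. If $p$ is served twice, the same argument applies with $y=p$.

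Consequently $C$ cannot serve six widely spaced vertices, two on each path. Nor can it serve $p$ twice together with the three middle vertices of the paths. The same argument shows that a long cycle lacks the $\mathcal F_6$ property: take $a,b$ antipodal and two widely spaced vertices on each arc.

\section{Conclusion}
The counterexamples to $\mathcal H_5$ and $\mathcal F_5$ from \cite{EF,FleChia} exhibit the only obstruction in a 2-block, whereas for six vertices no girth condition suffices. We have not characterized the 2-blocks with the $\mathcal H_6$ property, and we do not know whether minimum degree 3 guarantees it.

Theorem \ref{main} also extends the corollary in \cite{EF} which answered a conjecture from \cite{Ekst}. Suppose that the block-cutvertex graph of $G$ is a subdivided star centred at a 2-block $B$ containing five cutvertices. If these do not form an exceptional set in $B$, then $G^2$ is hamiltonian: glue a tour from Lemma \ref{chain}(a) at each of them.

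\end{document}
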